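\documentclass[12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\title[An Abel--Ruffini theorem for genus one curves]{An Abel--Ruffini theorem for generic genus one curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Genus one curves; splitting fields; Severi--Brauer varieties}
\subjclass{14H45; 14G05; 12F10; 16K20}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\HH}{\mathrm{H}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\begin{abstract}
We show that, in characteristic zero, every genus one curve of index $n$ has a point over a solvable extension of degree $n$ if and only if $n=2^i3^j$. For the generic elliptic normal curve of prime power degree, we determine the Galois groups of all points of minimal degree: they are exactly the iterated wreath products of symmetric groups. In prime degree only the symmetric group occurs, so the analogue for genus one curves of Albert's cyclicity problem has a negative answer at every odd prime.
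\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Since the work of Lang and Tate \cite{LT}, genus one curves have been studied side by side with central simple algebras. Both kinds of object have a period and an index, and both are split by some field extension of degree equal to the index. We call such an extension a \textit{minimal splitting field}. Mackall \cite{Mac} added generic objects to this analogy. For $n\geq 3$ and $m\mid n$ he constructed a versal genus one curve $C_{n,m}$ inside a Severi--Brauer variety, and he showed that it has period $n$ and index $nm$ when $m$ and $n$ have the same prime factors.

For algebras, generic objects gave the first examples in which no minimal splitting field is Galois. These are Amitsur's noncrossed products \cite{Ami72}, whose degree is divisible by $8$ or by the square of an odd prime. The case of prime degree is Albert's cyclicity problem. It has a positive answer in degrees $2$ and $3$ and, by a recent theorem of Belmans and Van den Bergh \cite{BV}, in degree $5$. It is open for larger primes.

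For curves, the corresponding questions are usually phrased in terms of solvable points. P\'al \cite{Pal} proved that curves of genus $0$, $2$, $3$, and $4$ always have a point over a solvable extension, and that some curves of large genus do not. In genus one, \c{C}iperiani and Wiles \cite{CW} found solvable points on everywhere locally soluble curves over $\mathbb{Q}$ with semistable Jacobian. Over a local field without enough roots of unity, tame ramification can prevent a minimal splitting field from being Galois \cite{LT}, but tame extensions are still solvable. We know of no earlier example of a genus one curve without a solvable minimal splitting field.

Here we prove (in Theorem \ref{thm: main}) that, over any base field of characteristic zero, no minimal splitting field of $C_{n,m}$ is solvable if $n/m$ has a prime factor $p\geq 5$, and none is Galois if $n/m\geq 3$. If $n$ is a prime power, then the Galois groups of the minimal splitting fields of $C_{n,1}$ are exactly the groups $S_{b_1}\wr\cdots\wr S_{b_r}$ with $b_1\cdots b_r=n$. Together with a construction valid for all curves, this shows (Corollary \ref{cor: ar}) that every genus one curve of index $n$ has a solvable minimal splitting field if and only if $n=2^i3^j$. For a prime $p\geq 5$ we show further that every solvable point of $C_{p,1}$ has degree at least $p(p-1)/4$ (Theorem \ref{thm: bound}). We also find curves of index $p$ over function fields of complex curves for which every point of degree $p$ has Galois group $S_p$ (Theorem \ref{thm: c1}).

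As in Albert's problem, the difficulty is that a curve of prime index $p$ acquires a cyclic minimal splitting field after an extension of degree prime to $p$. No invariant which ignores such extensions can be enough by itself. We combine one that does with one that does not.

The first is Karpenko's theorem that certain Severi--Brauer varieties are \textit{incompressible} \cite{Kar00}. Following the idea of index reduction for curves in \cite{Mac}, we start from a curve of period $q$ and index $q^2$ and lower its index to $q$ by passing to the function field of a Severi--Brauer variety. Incompressibility then forces \textit{every} point of degree $q$ to be a generic member of its linear system. So a point with Galois group $G$ gives a dominant map from projective space to the quotient of an abelian variety by $G$. The second is the Kodaira dimension of this quotient, computed by the criterion of Koll\'ar and Larsen \cite{KL}, which rules out all $G$ except the wreath products. Quotients of this type were used to study cyclic cubic points on elliptic curves in \cite{FKK}, and solvable points on curves of genus at least five in \cite{Raw}.

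We do not decide whether $C_{p,1}$ has a solvable point of some large degree. The method also says nothing about the splitting fields of $C_{n,n}$, or about Albert's problem itself.

Section \ref{sec: quot} treats the quotient varieties and constructs points with wreath product Galois groups. Section \ref{sec: generic} contains the main theorem, and Section \ref{sec: prime} contains the two results on curves of prime index. The facts we need about specialization are in the appendix.\\

\noindent\textbf{Notation}. For a field $F$ and a genus one curve $C/F$:
\begin{itemize}[leftmargin=*]
\item if $L/F$ has degree $n$, then $G(L/F)\subset S_n$ is the Galois group of its normal closure, acting on the embeddings of $L$. We call it the Galois group of $L/F$, or of any closed point with residue field $L$, and we call $L/F$ solvable if this group is solvable;
\item $\delta:\Pic_{C/F}(F)\rightarrow \Br(F)$ is the homomorphism which obstructs a class from being represented by a line bundle;
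\item for $\lambda\in\Pic^n_{C/F}(F)$ with $n\geq 1$, we write $|\lambda|$ for the fiber of $\Sym^n C\rightarrow \Pic^n_{C/F}$ over $\lambda$. It is a Severi--Brauer variety of dimension $n-1$ and of Brauer class $\pm\delta(\lambda)$.
\end{itemize}

\noindent\textbf{Conventions}. In the whole paper:
\begin{itemize}[leftmargin=*]
\item all fields have characteristic zero;
\item genus one curves are smooth, projective, and geometrically connected;
\item a splitting field of $C/F$ is a finite extension $L/F$ with $C(L)\neq\emptyset$. By Riemann--Roch, the least degree of a splitting field is the index of $C$. The minimal splitting fields are the residue fields of the closed points of this degree.
\end{itemize}

\section{Quotients of powers of a genus one curve}\label{sec: quot}
Let $C/F$ be a genus one curve with Jacobian $E$, let $n\geq 2$, and let $\lambda\in \Pic^n_{C/F}(F)$. Write $Z_\lambda\subset C^n$ for the fiber of $C^n\rightarrow\Pic^n_{C/F}$ over $\lambda$. For any subgroup $G\subset S_n$, the quotient $Z_\lambda/G$ is the fiber of $C^n/G$ over $\lambda$, and it is finite over $Z_\lambda/S_n=|\lambda|$.

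Over $\overline{F}$ we can choose an origin $o$ on $C$ so that $n\cdot o$ has class $\lambda$. This identifies $Z_\lambda$, compatibly with the action of $S_n$, with the abelian variety
\[A_n=\ker\left(E_{\overline{F}}^n\xrightarrow{\ \mathrm{sum}\ } E_{\overline{F}}\right)\cong E_{\overline{F}}^{n-1}.\]
The quotients $C^n/G$ record Galois groups of points in the following standard way, cf.\ \cite[Proposition 1]{Raw}.

\begin{lem}\label{lem: lift}
Let $K/F$ be a field extension. Let $z$ be a closed point of $C_K$ of degree $n$ whose Galois group is conjugate to a subgroup of $G\subset S_n$. Then $z\in (\Sym^nC)(K)$ lifts to a $K$-point of $C^n/G$.
\end{lem}

\begin{proof}
Order the geometric points $z_1,\ldots,z_n$ of $z$ so that $\mathrm{Gal}(\overline{K}/K)$ permutes them through $G$. The $G$-orbit of $(z_1,\ldots,z_n)$ is then Galois stable.
\end{proof}

\begin{defn}
A \textit{factorization} of $n$ is a sequence $\bb=(b_1,\ldots,b_r)$ of integers $b_i\geq 2$ with product $n$. We write
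\[W_\bb=S_{b_1}\wr S_{b_2}\wr\cdots\wr S_{b_r}\subset S_n\]
for the iterated wreath product in its imprimitive action. Here $H\wr H'=H^c\rtimes H'$ for $H'\subset S_c$, and this operation on permutation groups is associative.
\end{defn}

\begin{prop}\label{prop: wreath}
Let $G\subset S_n$ be a transitive subgroup, with $n\geq 2$.
\begin{enumerate}[leftmargin=*]
\item\label{it: cy} If $G$ contains no transposition, then $A_n/G$ is not uniruled.
\item\label{it: wr} If $A_n/G$ is unirational, then $G$ is conjugate to $W_\bb$ for some factorization $\bb$ of $n$.
\end{enumerate}
\end{prop}

\begin{proof}
We may work over $\mathbb{C}$. The \textit{age} of a linear map with eigenvalues $e^{2\pi i r_j}$, where $0\leq r_j<1$, is $\sum r_j$. By \cite[Theorem 2]{KL}, the quotient of a smooth projective variety with trivial canonical class by a finite group is not uniruled, provided that every element which fixes a point and acts nontrivially on its tangent space has age at least $1$ there.

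At each of its fixed points on $A_n$, an element $g\in S_n$ acts on the tangent space by the permutation representation with one trivial summand removed. A cycle of length $\ell$ contributes $\sum_{j<\ell}j/\ell=(\ell-1)/2$ to the age. So the age of $g\neq 1$ is at least $1$ unless $g$ is a transposition. This proves (\ref{it: cy}).

For (\ref{it: wr}), write $i\sim j$ if $i=j$ or $(i\,j)\in G$. This is a $G$-invariant equivalence relation. By transitivity its classes have a common size $b$, and $b\geq 2$ by (\ref{it: cy}). Let $c=n/b$ and let $G'\subset S_c$ be the transitive group induced on the set of classes. Since $G$ contains $S_b^c$, we have $G=S_b\wr G'$. If $c=1$ we are done. Otherwise, adding the coordinates in each class gives a surjection $A_n\rightarrow A_c$ which is equivariant for $G\rightarrow G'$. So $A_c/G'$ is unirational, and we conclude by induction.
\end{proof}

In the other direction, the groups $W_\bb$ occur for all curves. Recall that an extension of $F$ is \textit{regular} if $F$ is algebraically closed in it.

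\begin{thm}\label{thm: exist}
Let $C/F$ be a genus one curve with a line bundle $\mathcal{L}$ of degree $n\geq 2$, and let $\bb$ be a factorization of $n$. Then there are a finitely generated purely transcendental extension $F'/F$ and a splitting field $L/F'$ of $C_{F'}$ of degree $n$ such that $G(L/F')=W_\bb$ and the normal closure of $L/F'$ is regular over $F$.
\end{thm}

\begin{proof}
We use induction on the length $r$ of $\bb$. If $r=1$, let $\lambda$ be the class of $\mathcal{L}$, and take $F'=F(|\lambda|)$ and $L=F(Z_\lambda)^{S_{n-1}}$. The normal closure is the function field of the geometrically integral variety $Z_\lambda$.

Suppose $r\geq 2$, and set $c=b_r$ and $b=n/c\geq 2$. Let $T$ be the affine space over $F$ associated to $\mathrm{Ext}^1(\mathcal{L},\OO_C^{\oplus c-1})$. It parametrizes extensions
\[0\rightarrow \OO_C^{\oplus c-1}\rightarrow\mathcal{V}\rightarrow\mathcal{L}\rightarrow 0.\]
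Geometrically, the Jordan--H\"older factors of a semistable bundle of rank $c$ and degree $bc$ are line bundles of degree $b$, and they identify the moduli space of such bundles with $\Sym^c\,\Pic^b_{C/F}$, see \cite{Ati,Tu}. If these factors are pairwise nonisomorphic, then the bundle is their direct sum. Hence the locus $T^\circ\subset T$ where $\mathcal{V}$ is geometrically a sum of $c$ pairwise nonisomorphic line bundles of degree $b$ is open. The orderings of the summands form an $S_c$-torsor $\widetilde{T}\rightarrow T^\circ$.

We claim that $\widetilde{T}$ is nonempty and geometrically irreducible. Over $\overline{F}$, it is the image of the variety parametrizing the following data:
\begin{itemize}[leftmargin=*]
\item pairwise distinct points $\mathcal{M}_1,\ldots,\mathcal{M}_c$ of $\Pic^b$ with $\bigotimes\mathcal{M}_i\cong\mathcal{L}$;
\item a fiberwise injective map $\OO_C^{\oplus c-1}\rightarrow\bigoplus\mathcal{M}_i$;
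\item an isomorphism of its cokernel with $\mathcal{L}$.
\end{itemize}
The first datum varies in a dense open subset of a translate of $A_c$. The second varies in an open subset of a vector bundle over this base. That subset is nonempty because the $\mathcal{M}_i$ are globally generated, so that $c-1$ general sections of their sum are dependent only in codimension two. The third datum varies in a $\mathbb{G}_m$-torsor. This proves the claim.

Let $F_0=F(T)$, let $\mathcal{V}$ be the generic extension, and let $F_1=\mathrm{End}(\mathcal{V})$. Then $F_1$ is an \'etale $F_0$-algebra of degree $c$ whose geometric points correspond to the summands of $\mathcal{V}$. By the claim, $F_1$ is a field with $G(F_1/F_0)=S_c$, and its normal closure $\widetilde{F}=F(\widetilde{T})$ is regular over $F$. As a module over $\OO_{C_{F_0}}\otimes F_1$, the bundle $\mathcal{V}$ is a line bundle of degree $b$ on $C_{F_1}$.

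Set $\bb'=(b_1,\ldots,b_{r-1})$. By induction, $C$ has a splitting field $L_1$ of degree $b$ over a rational function field $F_1(\tau_1,\ldots,\tau_s)$, whose normal closure $N_1$ has group $W_{\bb'}$ and is regular over $F_1$. Choose a basis $\theta_1,\ldots,\theta_c$ of $F_1/F_0$ and $cs$ indeterminates $u_{ij}$. Put $F'=F_0(u_{ij})$, embed $F_1(\tau_1,\ldots,\tau_s)$ in $F_1(u_{ij})$ by $\tau_j\mapsto\sum_i\theta_iu_{ij}$, and let $L$ be the compositum of $L_1$ and $F_1(u_{ij})$. Then $L/F'$ is a splitting field of degree $n$, and $G(L/F')\subset W_{\bb'}\wr S_c=W_\bb$.

The $cs$ conjugates of the $\tau_j$ over $F'$ generate $\widetilde{F}(u_{ij})$ over $\widetilde{F}$, so they are algebraically independent. The $c$ conjugates of $N_1\widetilde{F}$ are therefore regular extensions of $\widetilde{F}$ which are algebraically independent, and hence linearly disjoint. Their compositum is the normal closure of $L/F'$. It is regular over $\widetilde{F}$, so also over $F$, and its degree over $F'$ is $|W_{\bb'}|^c\cdot c!=|W_\bb|$.
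\end{proof}

\begin{cor}\label{cor: exist}
Let $C/F$ be a genus one curve of index $n\geq 2$, and let $\bb$ be a factorization of $n$. Then $C$ has a minimal splitting field whose Galois group is contained in $W_\bb$. If $F$ is Hilbertian, then $C$ has one whose Galois group equals $W_\bb$.
\end{cor}

\begin{proof}
Spread out the extension of Theorem \ref{thm: exist}, together with its point of $C$, to a finite \'etale cover of a dense open subset of affine space. The fiber over an $F$-point is the spectrum of an \'etale $F$-algebra of degree $n$ which maps to $C$ and has Galois group in $W_\bb$. This algebra is a field since $C$ has index $n$. If $F$ is Hilbertian, then the $F$-point can be chosen to preserve the Galois group.
\end{proof}

\section{Splitting fields of generic genus one curves}\label{sec: generic}
We use two theorems about the Severi--Brauer variety $X$ of a central simple $F$-algebra $D$. The first, due to Amitsur \cite{Ami55}, says that the kernel of $\Br(F)\rightarrow\Br(F(X))$ is generated by $[D]$. The second, due to Karpenko (\cite{Kar00}, see also \cite{Kar13}), says that if $D$ is a division algebra of prime power degree, then every rational map $X\dashrightarrow X$ is dominant.

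\begin{prop}\label{prop: key}
Let $q>1$ be a prime power and let $C/F$ be a genus one curve of period $q$ and index $q^2$. Choose $\lambda\in\Pic^q_{C/F}(F)$, and set $X=|\lambda|$ and $K=F(X)$. Then:
\begin{enumerate}[leftmargin=*]
\item\label{it: pi} $C_K$ has period $q$ and index $q$;
\item\label{it: uni} if $G\subset S_q$ is the Galois group of a minimal splitting field of $C_K$, then $A_q/G$ is unirational;
\item\label{it: class} the groups $G$ which occur are exactly the $W_\bb$, for $\bb$ a factorization of $q$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu\in\Pic^q_{C/F}(F)$ and let $e$ be the order of $\delta(\mu)$. Then $e\mu$ is the class of a line bundle of degree $eq$, so $q^2\mid eq$. Hence $|\mu|$ is the Severi--Brauer variety of a division algebra of degree and exponent $q$. This applies in particular to $X$.

Since $X$ is geometrically a projective space, any rational map from $X$ to $\Pic^d_{C/F}$ is constant. So
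\begin{equation}\label{eq: pic}
\Pic^d_{C/F}(K)=\Pic^d_{C/F}(F)\quad\text{for all }d,
\end{equation}
and $C_K$ has period $q$. The generic point of $X$ is a divisor of degree $q$ on $C_K$, which proves (\ref{it: pi}).

Now let $z$ be any closed point of $C_K$ of degree $q$, with Galois group $G$. By (\ref{eq: pic}), its class $\mu$ lies in $\Pic^q_{C/F}(F)$. So Lemma \ref{lem: lift} gives a $K$-point of $Z_\mu/G$, that is, a rational map of $F$-varieties
\[f:X\dashrightarrow Z_\mu/G.\]
Let $Y\subset|\mu|$ be the closure of the image of $X$.

As $|\mu|$ has a $K$-point, Amitsur's theorem shows that $\delta(\mu)$ is a multiple of $\delta(\lambda)$. Both classes have order $q$, so they generate the same subgroup of $\Br(F)$. The field $F(Y)$ splits $\delta(\mu)$, hence it splits $\delta(\lambda)$, and there is a rational map $Y\dashrightarrow X$. The composition $X\dashrightarrow Y\dashrightarrow X$ is dominant by Karpenko's theorem. Therefore $\dim Y=q-1=\dim Z_\mu/G$, and $f$ is dominant. Over $\overline{F}$, it is a dominant map $\mathbb{P}^{q-1}\dashrightarrow A_q/G$. This proves (\ref{it: uni}).

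Part (\ref{it: class}) follows from Proposition \ref{prop: wreath} and Corollary \ref{cor: exist}, since a finitely generated transcendental extension of any field is Hilbertian.
\end{proof}

\begin{exmp}\label{exmp: symbol}
The curves in this example go back to \cite{LT}. Let $k$ be algebraically closed, let $E/k$ be an elliptic curve with origin $o$, and fix an isomorphism $E[n]\cong\mu_n^2$. For $d\mid n$, multiplication by $n/d$ induces from it an isomorphism $E[d]\cong\mu_d^2$. For a field $F\supset k$ and $x,y\in F^\times$, write $C_n(x,y)$ for the $E$-torsor given by the image of $(x,y)$ under
\[(F^\times/F^{\times n})^2=\HH^1(F,E[n])\rightarrow \HH^1(F,E).\]
These curves have the following properties.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item\label{it: a} There is a class $\lambda$ of degree $n$ on $C_n(x,y)$ such that $\delta(\lambda)$ generates the same subgroup of $\Br(F)$ as the symbol $(x,y)_n$, cf.\ \cite{ON}. Indeed, translation by $E[n]$ preserves the class of $n\cdot o$, and we let $\lambda$ be its twist. The two generators of $E[n]$ act on $|n\cdot o|$ through matrices $P,Q$ with $P^n=Q^n=1$, whose commutator is a primitive $n$th root of unity given by the Weil pairing. The twist of the matrix algebra by $(x,y)$ is then a symbol algebra on $x$ and $y$, for some primitive $n$th root of unity.
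\item\label{it: b} If $d\mid n$, then $(n/d)[C_n(x,y)]=[C_d(x,y)]$ in $\HH^1(F,E)$.
\item\label{it: c} If $L$ splits $C_n(x,y)$ and $w$ is a valuation of $L$ trivial on $k$, then $w(x)$ and $w(y)$ lie in $n\cdot w(L^\times)$. Indeed, over $L$ the pair $(x,y)$ is the Kummer image of a point of $E(L)=E(\OO_w)$. So it comes from $\HH^1(\OO_w,E[n])=(\OO_w^\times/\OO_w^{\times n})^2$.
\end{enumerate}
Give $k(s_1,s_2)$ the lexicographic valuation with value group $\mathbb{Z}^2$. By \ref{it: c}, the torsor $C_n(s_1^d,s_2^d)$ is trivial only if $n\mid d$, and every splitting field of $C_n(s_1,s_2)$ has ramification index at least $n^2$. Thus $C_n(s_1,s_2)$ has period $n$ and index $n^2$.
\end{exmp}

\begin{exmp}\label{exmp: generic}
We recall the generic curves of \cite[Example 3.5]{Mac}. Fix a field $k$, an integer $n\geq 3$, and a divisor $m\geq 1$ of $n$. An embedding of $H=\mathrm{SL}_n/\mu_m$ in some $\mathrm{GL}_N$ gives a Severi--Brauer scheme over $\mathrm{GL}_N/H$. Its fibers over $F$-points, for a field $F\supset k$, are exactly the Severi--Brauer varieties over $F$ of dimension $n-1$ and exponent dividing $m$.

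Let $B$ be the open subscheme of its relative Hilbert scheme which parametrizes geometrically elliptic normal curves. It is smooth over $\mathrm{GL}_N/H$ with geometrically irreducible fibers, so it is a smooth and geometrically integral $k$-variety. We write $K_{n,m}=k(B)$, and we write $C_{n,m}$ for the generic fiber of the universal family $\mathscr{C}\rightarrow B$. For example, $C_{3,1}$ is the generic plane cubic, up to a purely transcendental extension.

The hyperplane class $\lambda$ of $C_{n,m}$ has degree $n$ and satisfies $m\delta(\lambda)=0$. So the period of $C_{n,m}$ divides $n$ and its index divides $nm$. Conversely, let $C$ be any genus one curve over a field $F\supset k$ with a class $\lambda\in\Pic^n_{C/F}(F)$ such that $m\delta(\lambda)=0$. Then $C$ embeds in the Severi--Brauer variety dual to $|\lambda|$, so it is the fiber of $\mathscr{C}$ over an $F$-point of $B$.
\end{exmp}

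To compare splitting fields over different base fields, we use the following relation.

\begin{defn}\label{defn: prec}
For finite extensions $L/K$ and $L'/K'$, we write $L'/K'\preceq L/K$ if all of the following hold:
\begin{itemize}[leftmargin=*]
\item $[L':K']\leq[L:K]$ and $G(L'/K')$ is a subquotient of $G(L/K)$;
\item if $L/K$ is Galois, then so is $L'/K'$;
\item if both degrees equal $n$, then $G(L'/K')$ is conjugate in $S_n$ to a subgroup of $G(L/K)$.
\end{itemize}
This relation is transitive.
\end{defn}

\begin{thm}\label{thm: main}
Let $k$ be a field of characteristic zero, let $n\geq 3$, and let $m\geq 1$ divide $n$. Then $C_{n,m}$ has period $n$ and index $nm$. Moreover, for any minimal splitting field $L$ of $C_{n,m}$, with Galois group $G$:
\begin{enumerate}[leftmargin=*]
\item\label{it: solv} $S_p$ is a subquotient of $G$ for each prime $p$ dividing $n/m$, so $L/K_{n,m}$ is not solvable if $n/m$ has a prime factor $p\geq 5$;
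\item\label{it: gal} $L/K_{n,m}$ is not Galois if $n/m\geq 3$;
\item\label{it: pp} if $m=1$ and $n$ is a prime power, then $G$ is conjugate to $W_\bb$ for a factorization $\bb$ of $n$, and each factorization occurs for some $L$.
\end{enumerate}
\end{thm}

\begin{rmk}
When $m$ and $n$ have the same prime factors, the period and index were computed in \cite[Theorem 3.6]{Mac}. We obtain them again along the way, because we need them for all $m$, and especially for $m=1$.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Let $p$ be a prime and let $q\geq 1$ be the largest power of $p$ dividing $n/m$. Lemma \ref{lem: special} below, applied over $\overline{k}$, gives a genus one curve $C/F$ of period $n$ and index $nm$ which is a fiber of $\mathscr{C}\rightarrow B$. By Lemma \ref{lem: spec}, the period and index of $C_{n,m}$ are at least those of $C$. So they are $n$ and $nm$.

Let $L$ be a minimal splitting field of $C_{n,m}$, and suppose $q>1$. Lemma \ref{lem: spec} gives a splitting field $L'$ of $C$ with $L'/F\preceq L/K_{n,m}$. It has degree at most $nm$, so it is minimal. Lemma \ref{lem: special} then gives a minimal splitting field $l/K$ of one of the curves of index $q$ from Proposition \ref{prop: key}, with
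\[l/K\preceq L'/F\preceq L/K_{n,m}.\]
By that proposition, $G(l/K)=W_\bb$ for a factorization $\bb$ of $q$.

The group $W_\bb$ contains $S_{b_1}$, and $b_1\geq p$. This proves (\ref{it: solv}). If $n/m\geq 3$, then we can choose $p$ so that $q\geq 3$. A transposition in $W_\bb$ then has a fixed point, so $l/K$ is not Galois. This proves (\ref{it: gal}).

For (\ref{it: pp}), take $q=n$. All three extensions have degree $n$, so $G$ contains a conjugate of $G(l/K)$. The variety $A_n/G(l/K)$ is unirational by Proposition \ref{prop: key}, and it dominates $A_n/G$. Hence $G$ is a wreath product by Proposition \ref{prop: wreath}. Each factorization occurs by Corollary \ref{cor: exist}, as $K_{n,1}$ is Hilbertian.
\end{proof}

It remains to construct the special fiber used in the proof. We take a curve of index $q$ from Proposition \ref{prop: key} and supply the rest of the index by ramification.

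\begin{lem}\label{lem: special}
Let $k$ be algebraically closed and let $m\mid n$. Let $q\geq 1$ be the largest power of a prime $p$ dividing $n/m$. In the notation of Example \ref{exmp: symbol}, let $C_0=C_q(s_1,s_2)$, with its class $\lambda_0$ of degree $q$. Let $K$ be the function field of $|\lambda_0|$ over $k(s_1,s_2)$, and let $F=K(t_1,t_2)$.

Then there is a genus one curve $C/F$ of period $n$ and index $nm$ with a class $\lambda\in\Pic^n_{C/F}(F)$ such that $m\delta(\lambda)=0$. Moreover, for each minimal splitting field $L$ of $C$, there is a minimal splitting field $l$ of $(C_0)_K$ with $l/K\preceq L/F$.
\end{lem}

\begin{proof}
The curve $(C_0)_K$ has period and index $q$. This is Proposition \ref{prop: key} if $q>1$, and it is clear if $q=1$. Write $n=qrm$ and let $n'$ be the largest divisor of $n$ prime to $p$, so that $r\mid n'$. Set
\[x=s_1^{n'}t_1^{q},\qquad y=s_2^{n'}t_2^{qr},\qquad C=C_n(x,y),\]
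and let $\lambda$ be the class from Example \ref{exmp: symbol} \ref{it: a}. With compatible roots of unity, we have
\[m(x,y)_n=(x,y)_{qr}=n'(x,s_2)_{qr}=\frac{n'}{r}(x,s_2)_q=\frac{n'^2}{r}(s_1,s_2)_q.\]
The last symbol is split by $K$, so $m\delta(\lambda)=0$. In particular, the period of $C$ divides $n$ and the index divides $nm$. Also, property \ref{it: b} gives
\begin{equation}\label{eq: mult}
rm[C]=[C_q(x,y)]=n'[C_0]\quad\text{in }\HH^1(F,E).
\end{equation}

Let $v$ be the lexicographic valuation of $F$ in $t_1,t_2$, with value group $\mathbb{Z}^2$ and residue field $K$. Suppose $d[C]=0$. Applying property \ref{it: c} to $C_n(x^d,y^d)$ shows that $n\mid dq$, so $d=rmd'$ for an integer $d'$. By (\ref{eq: mult}), the class $d'n'[C_0]$ vanishes over $F$, and hence over $K$. So $q\mid d'$, and the period of $C$ is $n$.

Let $L$ be a splitting field of $C$. Let $w$ be an extension of $v$ to $L$, with ramification index $e$ and residue field $l$. By \ref{it: c}, the value $w(t_1)$ is divisible by $rm$ and $w(t_2)$ is divisible by $m$ in $w(L^\times)$. So $e\geq rm^2$. By (\ref{eq: mult}) the field $L$ splits $C_0$, as $n'$ is prime to $q$. Lemma \ref{lem: val} shows that $l$ splits $(C_0)_K$, that $l/K\preceq L/F$, and that
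\[[L:F]\geq e\,[l:K]\geq rm^2q=nm.\]
So the index of $C$ is $nm$, and if $[L:F]=nm$ then $[l:K]=q$.
\end{proof}

\begin{cor}\label{cor: ar}
Let $k$ be a field of characteristic zero and let $n\geq 1$. Consider all genus one curves of index $n$ over all field extensions of $k$.
\begin{enumerate}[leftmargin=*]
\item Each of them has a point over a solvable extension of degree $n$ if and only if $n=2^i3^j$ for some $i,j\geq 0$.
\item Each of them has a point over a Galois extension of degree $n$ if and only if $n\leq 2$.
\end{enumerate}
\end{cor}

\begin{proof}
Both claims are clear for $n\leq 2$. If $n=2^i3^j$, apply Corollary \ref{cor: exist} to a factorization of $n$ into primes, for which $W_\bb$ is solvable. The converses follow from Theorem \ref{thm: main} with $m=1$.
\end{proof}

\begin{rmk}
The ratio $n/m$ in Theorem \ref{thm: main} is the natural quantity. Let $C/F$ have a class $\lambda$ of degree $n$ with $m\delta(\lambda)=0$. Suppose that $n/m=2^i3^j$ and that $F(E[m])/F$ is solvable, as it is for the curves of Example \ref{exmp: symbol}. Then $C$ has a solvable splitting field of degree at most $nm$.

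To see this, consider the $E[m]$-torsor $\pi:C\rightarrow C'=\Pic^m_{C/F}$ given by $z\mapsto m\cdot z$. Choose a geometric point $o$ such that $n\cdot o$ has class $\lambda$. The class $\lambda'$ of the divisor $(n/m)\cdot\pi(o)$ on $C'$ does not depend on $o$, so it is $F$-rational. As $\pi^*\lambda'=m\lambda$, we have $\delta(\lambda')=0$. Specializing Theorem \ref{thm: exist} gives a solvable point of $C'$ of degree at most $n/m$, and any point of $C$ above it will do.
\end{rmk}

\section{Curves of prime index}\label{sec: prime}
When $q=p$ is prime, incompressibility can be replaced by a congruence for Euler characteristics, which applies to more maps. The congruence is known, see \cite{Zai,ELW}, and we recall its proof.

\begin{lem}\label{lem: chi}
Let $V$ be a projective $F$-scheme all of whose closed points have degree divisible by a prime $p$. If $\mathcal{F}$ is a coherent sheaf on $V$ with support of dimension at most $p-2$, then $p$ divides $\chi(\mathcal{F})$.
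\end{lem}

\begin{proof}
By d\'evissage and resolution of singularities, the class of $\mathcal{F}$ in the Grothendieck group is an integral combination of classes $Rg_*\OO_Y$, where $g:Y\rightarrow V$ and $Y$ is smooth and projective of dimension at most $p-2$. The Chern numbers of $Y$ are degrees of zero-cycles, so they are divisible by $p$. The Todd polynomials of degree at most $p-2$ have denominators prime to $p$. So $p\mid\chi(\OO_Y)$ by Riemann--Roch.
\end{proof}

Suppose $C/F$ has period $p$ and index $p^2$. Then the lemma applies to $C^p/G$ for every $G\subset S_p$, and to its closed subschemes. Indeed, a closed point of degree $e$ on $C^p/G$ gives a zero-cycle of degree $ep$ on $C$.

\begin{thm}\label{thm: bound}
Let $p\geq 5$ be prime. Let $L$ be a solvable splitting field of $C_{p,1}$, or of a curve $C_K$ as in Proposition \ref{prop: key} with $q=p$. Then $L$ has degree at least $p(p-1)/4$, and the order of its Galois group is divisible by $p^2$.
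\end{thm}

\begin{rmk}
For $C=C_p(s_1,s_2)$, the curve $C_K$ is split by the abelian extension $K(s_1^{1/p},s_2^{1/p})$ of degree $p^2$. So for the curves $C_K$ the first bound has the right order of growth, and the second is sharp.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
By Lemma \ref{lem: spec}, it suffices to treat $C_K$, since over $\overline{k}$ the curve $C_p(s_1,s_2)_K$ is a fiber of the family defining $C_{p,1}$. We use twice that a genus one curve of index dividing $p$, which has a point over an extension of degree prime to $p$, has a rational point.

The solvable group $G(L/K)$ has a Hall subgroup of order prime to $p$ and of index a power of $p$. Its fixed field is a solvable splitting field of $C_K$. By Proposition \ref{prop: key}, the degree of this field is neither $1$ nor $p$. So $p^2$ divides the order of $G(L/K)$.

Now write $[L:K]=dp$ and suppose $d<(p-1)/4$. A maximal subgroup of a finite solvable group has prime power index. So there are fields $K\subset K_1\subset K_2\subset L$ with $[K_2:K_1]=p$, and the degrees $[K_1:K]$ and $[L:K_2]$ divide $d$. Then $K_2$ splits $C$ and $K_1$ does not. The group $G(K_2/K_1)$ is solvable and transitive of degree $p$, so it is conjugate to a subgroup of the affine group $G=\mathbb{F}_p\rtimes\mathbb{F}_p^\times$. By Lemma \ref{lem: lift}, there is a smooth projective $F$-variety $Y$ with function field $K_1$, and there are morphisms
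\[X\xleftarrow{\ \pi\ }Y\xrightarrow{\ f\ }C^p/G.\]

We claim that $f$ is generically finite onto its image. The class of $R\pi_*\OO_Y$ differs from $[K_1:K]\cdot[\OO_X]$ by classes supported in dimension at most $p-2$. So Lemma \ref{lem: chi} gives
\[\chi(\OO_Y)\equiv[K_1:K]\not\equiv 0\pmod p.\]
If $f(Y)$ had dimension at most $p-2$, then the same lemma, applied to the sheaves $R^if_*\OO_Y$, would give $p\mid\chi(\OO_Y)$. This proves the claim.

We now work over $\overline{F}$ and replace $Y$ by one of its components. Then $X=\mathbb{P}^{p-1}$, $C=E$, and $\pi$ has some degree $d_0\leq d$. Choose a component of the fiber product of $Y$ and $E^p$ over $E^p/G$ which dominates $Y$, and let $\widetilde{Y}$ be a resolution of it. Its function field is Galois over that of $Y$, and each automorphism is induced by an element of $G$. By the claim, the image of $\widetilde{Y}$ in $E^p$ is a hypersurface.

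Lemma \ref{lem: form} below gives a $G$-invariant regular $4$-form $\varphi$ on $E^p$ such that $\varphi^d$ is nonzero on every hyperplane in every tangent space. The pullback of $\varphi$ to $\widetilde{Y}$ descends to a form $\psi$ on $Y$, with $\psi^d\neq 0$. Traces of regular forms along generically finite morphisms of smooth projective varieties are regular. So $\psi$ is regular, and then so are the traces $\mathrm{Tr}_\pi(\psi^j)$ on $\mathbb{P}^{p-1}$. These traces must vanish for all $j\geq 1$.

We finish as in \cite{AP}. The $d_0$ conjugates of $\psi$ lie in the commutative algebra of forms of even degree over an algebraic closure of $\overline{F}(X)$. All of their power sums vanish. By Newton's identities their elementary symmetric functions vanish, so $\psi^{d_0}=0$. This contradicts $\psi^d\neq 0$.
\end{proof}

The form used above is built from the discrete Fourier transform.

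\begin{lem}\label{lem: form}
Let $p\geq 5$ be prime, and let $V$ be the $p$-dimensional permutation representation of $G=\mathbb{F}_p\rtimes\mathbb{F}_p^\times$ over an algebraically closed field. There is a $G$-invariant $\varphi\in\bigwedge^4V^\vee$ such that $\varphi^d$ has nonzero restriction to every hyperplane of $V$, for all $1\leq d<(p-1)/4$.
\end{lem}

\begin{proof}
Let $z_i$, for $i\in\mathbb{F}_p$, be the coordinates on $V$, and let $\zeta$ be a primitive $p$th root of unity. The elements $\omega_a=\sum_i\zeta^{ai}z_i$, for $a\in\mathbb{F}_p$, form a basis of $V^\vee$. For $a\neq 0$, the form $\eta_a=\omega_a\wedge\omega_{-a}$ is invariant under translations and satisfies $\eta_{-a}=-\eta_a$. The subgroup $\mathbb{F}_p^\times$ permutes the $\eta_a$ by scaling the index.

Let $N=(p-1)/2$, let $g$ generate $\mathbb{F}_p^\times$, and let $\xi$ be a primitive $(p-1)$st root of unity. As $g^N=-1$ and $\xi^N=-1$, the forms $\xi^{\pm j}\eta_{g^j}$ depend only on $j$ modulo $N$. Set
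\[\varphi_\pm=\sum_{j\bmod N}\xi^{\pm j}\eta_{g^j},\qquad\varphi=\varphi_+\wedge\varphi_-.\]
The substitution $\eta_a\mapsto\eta_{ga}$ multiplies $\varphi_\pm$ by $\xi^{\mp1}$. So $\varphi$ is $G$-invariant.

Let $J$ be a set of $2d<N$ consecutive integers, and put $\eta_J=\bigwedge_{j\in J}\eta_{g^j}$. Up to a root of unity, the coefficient $c_J$ of $\eta_J$ in $\varphi^d$ is $(d!)^2$ times the $d$th elementary symmetric function of $1,t,\ldots,t^{2d-1}$, where $t=\xi^2$. That function equals
\[t^{d(d-1)/2}\prod_{i=1}^d\frac{1-t^{d+i}}{1-t^i}.\]
Since $t$ has order $N>2d$, we get $c_J\neq 0$.

Let $\ell=\sum\ell_a\omega_a$ be a nonzero linear form. Then $\varphi^d$ vanishes on $\ker\ell$ if and only if $\ell\wedge\varphi^d=0$. Choose $a$ with $\ell_a\neq 0$. As $2d<N$, we can choose $J$ so that $g^j\neq\pm a$ for all $j\in J$. Every monomial of $\varphi^d$ is a product of $\eta$'s, so the coefficient of $\omega_a\wedge\eta_J$ in $\ell\wedge\varphi^d$ is $\ell_ac_J\neq 0$.
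\end{proof}

The fields used so far have large transcendence degree. Our last result shows that the same phenomenon occurs over $C_1$-fields, where there are no nontrivial division algebras.

We need a theorem of Graber, Harris, Mazur, and Starr. A \textit{pseudosection} of a morphism $\mathscr{Y}\rightarrow S$ of complex varieties is a subvariety of $\mathscr{Y}$ which dominates $S$ with rationally connected general fiber. By \cite[Theorem 1.3]{GHMS}, given $S$ and $d$ there is a family of maps $h:D\rightarrow S$ from smooth irreducible curves with the following property. If $\mathscr{Y}\rightarrow S$ is proper of relative dimension at most $d$ and has no pseudosection, then its pullback along a very general $h$ has no section.

\begin{thm}\label{thm: c1}
For every odd prime $p$, there are a smooth complex curve $D$ and a genus one curve over $\mathbb{C}(D)$, of period and index $p$, all of whose minimal splitting fields have Galois group $S_p$.
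\end{thm}

\begin{proof}
Let $S=\mathbb{G}_m^2$, with function field $F=\mathbb{C}(s_1,s_2)$. The curve $C=C_p(s_1,s_2)$ extends to an $E$-torsor $\mathscr{T}\rightarrow S$. Let $G\subsetneq S_p$ be transitive. As in the proof of Proposition \ref{prop: wreath}, a transitive group of prime degree with a transposition is the full symmetric group. So $G$ contains no transposition.

We claim that the quotient $\mathscr{T}^p/G$ of the fiber power has no pseudosection over $S$. If it had one, then its generic fiber would give a geometrically rationally connected closed subvariety $Y\subset C^p/G$. This subvariety maps to an $F$-point $\mu$ of $\Pic^p_{C/F}$, so $Y\subset Z_\mu/G$. A resolution $Y'$ of $Y$ has $\chi(\OO_{Y'})=1$, so $\dim Y\geq p-1$ by Lemma \ref{lem: chi}. Hence $Y=Z_\mu/G$. This contradicts Proposition \ref{prop: wreath} (\ref{it: cy}).

There are finitely many groups $G$, so one very general $h:D\rightarrow S$ works for all of them. Let $C'/\mathbb{C}(D)$ be the generic fiber of $h^*\mathscr{T}$. Then no $C'^p/G$ has a rational point. In particular $C'$ has none, so its period is $p$. Its index is also $p$, since $\Br(\mathbb{C}(D))=0$. By Lemma \ref{lem: lift}, each of its points of degree $p$ has Galois group $S_p$.
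\end{proof}

\appendix
\section{On specialization of splitting fields}
We use the relation $\preceq$ of Definition \ref{defn: prec}. For the valuation theory, see \cite{EP}.

\begin{lem}\label{lem: val}
Let $v$ be a valuation on a field $K$, with residue field $\kappa$ of characteristic zero. Let $w$ extend $v$ to a finite extension $L/K$, with ramification index $e$ and residue field $l$. Then $e\,[l:\kappa]\leq[L:K]$ and $l/\kappa\preceq L/K$. A proper $\OO_v$-scheme with an $L$-point has an $l$-point on its special fiber.
\end{lem}

\begin{proof}
The inequality is the fundamental inequality for valuations, and the last claim is the valuative criterion for properness.

Extend $w$ to the normal closure $N$ of $L/K$. The residue field $\widetilde{l}$ of $N$ is Galois over $\kappa$, and the decomposition group $\Delta\subset G(L/K)$ surjects onto $\mathrm{Gal}(\widetilde{l}/\kappa)$. Since $l\subset\widetilde{l}$, the group $G(l/\kappa)$ is a quotient of $\Delta$. If $L=N$, then $l=\widetilde{l}$ is Galois.

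Suppose both degrees equal $n$. Lift a primitive element $\overline{a}$ of $l/\kappa$ to $a\in L$. The $\Delta$-orbit of $a$ reduces onto the set of $n$ conjugates of $\overline{a}$. So $a$ generates $L$, this orbit consists of all $n$ conjugates of $a$, and reduction is a $\Delta$-equivariant bijection. It identifies $\Delta$ with $G(l/\kappa)$ as a permutation group.
\end{proof}

\begin{lem}\label{lem: spec}
Let $B$ be a smooth and geometrically integral $k$-variety, and let $\mathscr{C}\rightarrow B$ be a smooth projective family of genus one curves. Let $F\supset k$ be a field and let $b\in B(F)$. Then the period of $\mathscr{C}_b$ divides that of the generic fiber. For each splitting field $L/k(B)$ of the generic fiber, there is a splitting field $l/F$ of $\mathscr{C}_b$ with $l/F\preceq L/k(B)$.
\end{lem}

\begin{proof}
A regular system of parameters at $b\in B_F$ defines a lexicographic valuation $v$ of $F(B)$, centered at $b$ and with residue field $F$. The relative Picard scheme $\Pic^d_{\mathscr{C}/B}$ is proper over $B$, so a $k(B)$-point of it specializes to an $F$-point over $b$. This proves the first claim.

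Let $L'$ be a field factor of $L\otimes_{k(B)}F(B)$. Its Galois group over $F(B)$ is given by the action of a subgroup of $G(L/k(B))$ on one orbit, so $L'/F(B)\preceq L/k(B)$. Now apply Lemma \ref{lem: val} to an extension of $v$ to $L'$.
\end{proof}

\end{document}
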